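# Avoiding arbitrary parabolic subgroups of $S_k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine asymptotically the growth rate of the number of permutations avoiding a parabolic subgroup $S_{l_1}\times\dots\times S_{l_r}$ of $S_k$. Its square root equals $\sqrt{l_1}+\sqrt{2l_2}+\dots+\sqrt{2l_{r-1}}+\sqrt{l_r}+O(r)$. For a fixed number of blocks of comparable sizes, we express the growth rate itself through zeros of Laguerre polynomials, up to an additive error $O(\log k)$.

**2020 Mathematics Subject Classification:** Primary 05A05, 05A16; Secondary 05A15, 33C45

## 1. Introduction and Main Result

Identify a permutation $\pi\in S_n$ with the set of points $(i,\pi_i)$. Conversely, a finite planar set with distinct abscissas and distinct ordinates determines a permutation, its *pattern*. Such a set *avoids* $T\subset S_k$ if none of its subsets has its pattern in $T$. We write $z<z'$ if both coordinates of $z$ are smaller than those of $z'$, and define $z\le z'$ similarly.

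Let $k=l_1+\dots+l_r$ with $r\ge2$, and let $P=P_{l_1,\dots,l_r}=S_{l_1}\times\dots\times S_{l_r}$ be the corresponding *parabolic subgroup* of $S_k$. The blocks numbered $2,\dots,r-1$ are called *inner*. An occurrence of $P$ is a sequence of subsets $Q_1<\dots<Q_r$ with $|Q_i|=l_i$. Let $f(n)$ be the number of permutations in $S_n$ avoiding $P$. Avoiders are closed under skew sums, so by Fekete's lemma the *growth rate*, or Stanley–Wilf limit,
$$\gamma=\gamma(l_1,\dots,l_r)=\lim_{n\to\infty}f(n)^{1/n}$$
exists. For the trivial subgroup it equals $(k-1)^2$ [Re], and hence it is always finite.

Mansour and Vainshtein [MV] solved the case $r=2$. They proved that $\gamma(a,b)$ is the largest zero of the Laguerre polynomial $L_{\min(a,b)}^{|a-b|}$, and raised the problem of treating nonmaximal parabolic subgroups. The subgroups $P_{1,1,k-2}$ are handled in [BDPP]. Inner blocks of size greater than one are much harder. Already for $P_{1,2,1}=\{1234,1324\}$ the generating function was conjectured in [AHPSV] not to be D-finite, and this example is cited in [BNPU] as an obstacle to a general theory of partially ordered patterns of height three. In this paper we find the growth rate asymptotically for all parabolic subgroups.

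Put $\mu(a,b)=\sqrt{\gamma(a,b)}$. Let $b_1=l_1$, $a_r=l_r$, and cut each inner block into two overlapping halves:
$$a_i=\lceil l_i/2\rceil,\qquad b_i=l_i+1-a_i\qquad(1<i<r).$$
Finally, let
$$M=\mu(b_1,a_2)+\mu(b_2,a_3)+\dots+\mu(b_{r-1},a_r).$$

**Main Theorem.** *For every parabolic subgroup with $r\ge2$ blocks one has $\sqrt\gamma\ge M$. Moreover:*

(i) *if all inner blocks have size $1$, then $\sqrt\gamma=M$;*

(ii) *in all cases $\sqrt\gamma\le M+C\sum_{i=1}^r l_i^{-1/6}$, where $C$ is an absolute constant;*

(iii) *if $\lambda\ge\log^3k$ and every inner block has size either $1$ or at least $\lambda$, then*
$$\sqrt\gamma\le M+C_r\frac{\log k}{\sqrt\lambda},$$
*where $C_r$ depends only on $r$.*

The lower bound and part (i) adapt the merge and staircase arguments of [Bo, APV]. The substance of the theorem lies in parts (ii) and (iii). All parts are proved in Sec. 2.

**Corollary 1.1.** *Uniformly over all parabolic subgroups with $r\ge 2$,*
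$$\sqrt\gamma=\sqrt{l_1}+\sqrt{2l_2}+\dots+\sqrt{2l_{r-1}}+\sqrt{l_r}+O\Big(\sum_i l_i^{-1/6}\Big).$$

*Proof.* Combine part (ii) with the estimate for $\mu(a,b)$ in Lemma 2.8. ∎

**Corollary 1.2.** *Fix $r$ and $\varepsilon>0$. If all inner blocks have size at least $\varepsilon k$, then*
$$M^2\le\gamma\le M^2+O(\log k).$$
*In particular, $\gamma(1,s,1)=2s+O(\log s)$.*

*Proof.* Apply part (iii) and note that $M=O(\sqrt k)$. ∎

## 2. Proofs

We begin by passing to the Poisson model, in the spirit of [Ha]. Equip the finite subsets $\omega$ of the square $(0,X)^2$ with the measure $d\omega=\sum_n dz_1\cdots dz_n/n!$. The sets avoiding $P$ have measure $Z(X)=\sum_n f(n)X^{2n}/n!^2$, whence
$$\log Z(X)=2X\sqrt\gamma+o(X).\tag{1}$$
For nonnegative functions one has
$$\int\sum_{\omega=\omega_1\sqcup\dots\sqcup\omega_j}\prod_iF_i(\omega_i)\,d\omega=\prod_i\int F_i\,d\omega,\qquad \int\prod_{z\in\omega}F(z)\,d\omega=\exp\int F\,dz.\tag{2}$$

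**Lemma 2.1.** *One has $\sqrt\gamma\ge M$. If $l_i=1$ for some $1<i<r$, then*
$$\sqrt\gamma\le\sqrt{\gamma(l_1,\dots,l_i)}+\sqrt{\gamma(l_i,\dots,l_r)}.$$

*Proof.* Divide a square of side $nX$ into cells of side $X$. Choose $r-1$ consecutive antidiagonals, each with at least $n-r$ cells, and call them levels $1,\dots,r-1$, starting from the southwest. In each cell of level $i$ place any set avoiding $P_{b_i,a_{i+1}}$. If $z<z'$, then either $z'$ has a higher level than $z$, or both lie in one cell.

Suppose that $Q_1<\dots<Q_r$ is an occurrence of $P$. The set $Q_1$ has $b_1$ points of level at least $1$. If $Q_i$ has at least $b_i$ points of level at least $i$, then $Q_{i+1}$ has at most $a_{i+1}-1$ points of level at most $i$. It therefore has at least $l_{i+1}+1-a_{i+1}$ points of higher level. By induction $Q_r$ has a point of level at least $r$, which is impossible. Thus $Z(nX)\ge\prod_iZ_{b_i,a_{i+1}}(X)^{n-r}$. Let $n\to\infty$, then $X\to\infty$, and use (1).

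For the second claim, color a point of an avoider red if an occurrence of $P_{l_1,\dots,l_{i-1}}$ lies southwest of it, and blue otherwise. The blue points avoid $P_{l_1,\dots,l_i}$ and the red points avoid $P_{l_i,\dots,l_r}$. Now apply (1) and (2). ∎

To obtain the upper bound we reverse the first construction. An avoider is split into $r-1$ strands and a remainder. Over a short interval each strand avoids a maximal parabolic subgroup, and this produces the Laguerre zeros. The remainder is significant only where the strands bend, and we show that bending loses more than the remainder gains.

The *time* of a point $z=(x,y)$ is $t(z)=x-y$. Lines of constant time are called *diagonals*. A *path* is a map $p(t)=(x(t),y(t))$, $t\in\mathbb R$, such that $x-y=t$, $x$ is nondecreasing, $y$ is nonincreasing, and $u=x+y$ is constant near $+\infty$ and near $-\infty$. Thus $|\dot u|\le1$. Every point has the form $z=p(t)+(s,s)$, and $dz=dt\,ds$. We say that $z$ is *above* or *below* $p$ according to the sign of $s$, and call $|s|$ its *distance* from $p$.

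**Lemma 2.2.** *If $\omega$ avoids $P$, then there are paths $p_1\le\dots\le p_{r-1}$ such that*
$$\#\{z\in\omega: p_{i-1}(t)<z<p_i(t')\}<l_i\tag{3}$$
*for all $t,t'$ and $1\le i\le r$, where conditions involving $p_0$ or $p_r$ are omitted. For $|t|\ge X$ these paths follow the line $x+y=X$. For $|t|\le X$ they run along the sides of the square and along horizontal and vertical lines through points of $\omega$.*

*Proof.* Let $V_i$ be the set of $z\in[0,X]^2$ such that $\{z'\in\omega:z'\le z\}$ contains an occurrence of $P_{l_1,\dots,l_i}$. These sets are closed upwards, $V_i\supset V_{i+1}$, and $V_r=\varnothing$. Let $p_i$ follow the southwest boundary of $V_i$, completed along the top and right sides of the square.

If (3) fails, then $p_{i-1}(t)\in V_{i-1}$ when $i>1$, and the coordinatewise maximum of the counted points lies in $V_i$. This is impossible for $i=r$. It is also impossible for $i<r$, since this maximum is smaller than $p_i(t')$. ∎

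We need two inequalities for paths. If $z$ is not on $p$, then the times $t$ for which $p(t)<z$ or $p(t)>z$ form an interval
$$I_p(z)=\big(t(z)-g_p(z),\ t(z)+h_p(z)\big).$$
Above $p$, the numbers $g_p$ and $h_p$ are the horizontal and the vertical distance to $p$, respectively. Below $p$ their roles are exchanged. Both are at least the distance from $z$ to $p$.

Given $0<c\le1$, put
$$\alpha_p=e^{-cg_p/2},\qquad\beta_p=e^{-ch_p/2},\qquad\sigma_p=\tfrac12(\alpha_p-\beta_p)^2.$$
For a pair of paths $p\le q$ we keep $\sigma_p$ only above $p$ and $\sigma_q$ only below $q$, and set them equal to zero elsewhere. Between $p$ and $q$ put
$$W=e^{-c|I_p\cap I_q|/2}=\max(\alpha_p,\alpha_q)\max(\beta_p,\beta_q),\qquad \rho=(W-\alpha_p\beta_p-\alpha_q\beta_q)_+,$$
and let $\rho=0$ elsewhere.

**Lemma 2.3.** *There is an absolute constant $\delta>0$ such that, for every measurable set of times $K$ and its closed $2/c$-neighborhood $K^+$,*
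$$\int_{t(z)\in K}\rho\,dz\le(1-\delta)\int_{t(z)\in K^+}(\sigma_p+\sigma_q)\,dz.$$

*Proof.* Let $\Gamma=\sigma_p+\sigma_q-\rho$. If $\rho>0$, then $W=\alpha_p\beta_q$ or $W=\alpha_q\beta_p$. In the first case
$$2\Gamma=(\alpha_p-\beta_q)^2+\beta_p^2+\alpha_q^2,$$
and the second case is symmetric. Hence $\Gamma\ge0$ everywhere.

Call $z$ *tight* if $\Gamma(z)<\rho(z)/200$. At a tight point of the first kind the last formula gives
$$0.9<\beta_q/\alpha_p<1.11,\qquad\beta_p<0.11\,\alpha_p.$$
Move from $z$ to $z^*=z+(2/c,0)$. Then $\alpha_p$ is divided by $e$ and $\beta_p$ does not increase, so $\sigma_p(z^*)\ge\rho(z)/40$.

The point $z^*$ is not tight of the second kind, since $\alpha_p(z^*)>\beta_p(z^*)$. It is not tight of the first kind, since either it has left the region between the paths, or $\beta_q/\alpha_p$ has been multiplied by $e^2$. Therefore $\sigma_p(z^*)\le201\,\Gamma(z^*)$, and $\rho(z)\le8040\,\Gamma(z^*)$. Tight points of the second kind are treated with the shift $(0,2/c)$.

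Consequently $\int_{t(z)\in K}\rho\le16280\int_{t(z)\in K^+}\Gamma$. Since $\sigma_p+\sigma_q=\rho+\Gamma$, the lemma follows. ∎

The bending of a path is measured by the function
$$w_p(t)=-\frac12\int_{-\infty}^te^{-c(t-s)/2}\,\dot u(s)\,ds.$$
It satisfies $\dot u=-2\dot w_p-cw_p$, $|w_p|\le1/c$ and $|\dot w_p|\le1$. Besides,
$$\int_{-\infty}^te^{-c(t-s)/2}|dy(s)|=\frac1c+w_p(t),\qquad\int_{-\infty}^te^{-c(t-s)/2}dx(s)=\frac1c-w_p(t).\tag{4}$$

**Lemma 2.4.** *The integral of $\frac12(\alpha_p-\beta_p)^2$ over either side of a path $p$ is at most $\frac c2\int w_p^2\,dt+O(c^{-2})$.*

*Proof.* Integrate over the points above $p$ in the rectangle spanned by $p(-T)$ and $p(T)$. Integration along rows and along columns gives
$$\int(\alpha_p^2+\beta_p^2)\le\frac{y(-T)-y(T)}c+\frac{x(T)-x(-T)}c=\frac{2T}c.$$
Write $z=(x(t_2),y(t_1))$, where $I_p(z)=(t_1,t_2)$, and let $Y=1/c+w_p$. By (4) and the identity $\dot x=1-\dot Y-cY/2$,
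$$\int\alpha_p\beta_p=\int_{-T}^TY\,dx+O(c^{-2})=\int_{-T}^T\Big(\frac1{2c}-\frac c2w_p^2\Big)dt+O(c^{-2}).$$
Subtract this from half of the first inequality and let $T\to\infty$. The other side is symmetric. ∎

We now describe the splitting. Until the proof of the Main Theorem we assume that all inner blocks have size at least $\lambda\ge\log^3k$. Here $k$ may be any integer not smaller than $\sum l_i$, and it is assumed sufficiently large in terms of $r$. Constants in $O(\cdot)$ may depend on $r$. The symbol $o(X)$ refers to $X\to\infty$ with the subgroup and $k$ fixed.

Put $\tau=\lfloor\sqrt\lambda/12\rfloor$, $c_1=l_1^{-1/2}$, $c_r=l_r^{-1/2}$, and for inner $i$ put
$$c_i=\sqrt{2/l_i},\qquad H_i=\frac{8\log l_i}{c_i},\qquad\kappa_i=\frac1{c_i\log^2l_i}.$$
Thus $c_i\tau\le1/8$ for inner $i$. Let $X$ be a multiple of $\tau$, let $\omega$ avoid $P$, and take the paths of Lemma 2.2. The $i$th *band* is the part of the square above $p_{i-1}$ and below $p_i$. When a single inner band is considered, we drop the index $i$ and write $p=p_{i-1}$, $q=p_i$.

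Divide $[-X,X]$ into closed intervals of length $\tau$. *Mark* an interval for the $i$th inner band if $\max(|w_p|,|w_q|)>\kappa$ somewhere in it. Let $K_i(j)$ be the $jH_i$-neighborhood of the union of the intervals so marked. Cut each interval that meets some $K_i(6)$ into unit intervals, called *short windows*. The uncut intervals are *long windows*. Let $S$ be the union of the short windows.

The *datum* of $\omega$ consists of the marks and of the abscissas of all paths at the endpoints of all windows, rounded down to multiples of $1/k$. For each datum fix one $\omega$ realizing it, and use its paths to define
$$D_i=\frac c2\int_{K_i(5)}(w_p^2+w_q^2)\,dt\qquad(1<i<r).$$

Choose a maximal $H$-separated set of times in $[-X,X]$ at which $\max(|w_p|,|w_q|)>\kappa$. Since $|\dot w|\le1$, each of them contributes at least $c\kappa^3/8$ to $D_i$. Their $9H$-neighborhoods cover $K_i(7)$. Hence $|K_i(7)|=O(D_i\,l_i^{-1/2}\log^7l_i)$. As $S\subset\bigcup K_i(7)$ and $\log k\le l_i^{1/3}$, we get
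$$|S|\log k=O(\lambda^{-1/7})\sum_iD_i.\tag{5}$$

For $z$ in an inner band, let $d_p(z)$ be the total length of the windows that meet $I_p(z)$ and are not contained in $I_q(z)$. Define $d_q(z)$ symmetrically, and let $d_0(z)$ be the total length of the windows contained in $I_p(z)\cap I_q(z)$. Put
$$R_i(z)=e^{-cd_0/2}\big(1-e^{-cd_p/2}-e^{-cd_q/2}\big)_+,$$
and $R_i=0$ outside the band.

A *splitting* of $\omega$ is a partition into *strands* $\omega_1,\dots,\omega_{r-1}$ and *remainders* $\omega'_2,\dots,\omega'_{r-1}$ subject to the following rules.

- A point lying on a path goes to $\omega_i$, where $p_i$ is the first such path.
- Points of the first band go to $\omega_1$, and points of the last band go to $\omega_{r-1}$.
- A point of the $i$th band, $1<i<r$, goes to any of $\omega_{i-1}$, $\omega_i$, $\omega_i'$.

For a window $\Delta$ let
$$A_i(\Delta)=\max_{t\in\Delta}\#\{z\in\omega_i:z>p_i(t)\},\qquad B_i(\Delta)=\max_{t\in\Delta}\#\{z\in\omega_i:z<p_i(t)\}.$$
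With $\varphi_c(a)=\frac1{2c}-\frac{ca}2$, define the weight of a strand by
$$\Psi_i=\exp\sum_\Delta|\Delta|\big(\varphi_{c_i}(B_i(\Delta))+\varphi_{c_{i+1}}(A_i(\Delta))\big),$$
where the terms with $c_1$ and $c_r$ are omitted for long windows. By (3), $B_1(\Delta)<l_1$ and $A_{r-1}(\Delta)<l_r$. In particular, the retained terms with $c_1$ and $c_r$ are positive.

**Lemma 2.5.** *For every $\omega$ avoiding $P$,*
$$\sum_{\text{splittings}}\ \prod_{i=1}^{r-1}\Psi_i\ \prod_{i=2}^{r-1}\prod_{z\in\omega_i'}R_i(z)\ \ge\ 1.$$

*Proof.* Give the three choices for a point of an inner band the weights $e^{-cd_p/2}$, $e^{-cd_q/2}$ and $R_ie^{cd_0/2}$, respectively. They add up to at least $1$, so the products of these weights, summed over all splittings, also give at least $1$.

Fix a splitting, an inner band and a window $\Delta$. Let $t,t'\in\Delta$ attain the maxima $A_{i-1}(\Delta)$ and $B_i(\Delta)$. A point counted by $A_{i-1}(\Delta)$ satisfies $p(t)<z<q(t')$ unless $\Delta$ contributes to $d_p(z)$. The same holds for $B_i(\Delta)$ and $d_q(z)$. A point of $\omega'_i$ satisfies these inequalities whenever $\Delta$ contributes to $d_0(z)$. Apply (3), multiply by $|\Delta|$, and sum over the windows:
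$$\sum_{\omega_i'}d_0-\sum_{\omega_{i-1}}d_p-\sum_{\omega_i}d_q\le\sum_\Delta|\Delta|\big(l_i-A_{i-1}(\Delta)-B_i(\Delta)\big),$$
where the sums on the left run over points of the band. It remains to multiply by $c/2$, exponentiate, and use $\frac c2(l_i-A-B)=\varphi_c(A)+\varphi_c(B)$. ∎

The next two theorems estimate the remainders and the strands.

**Theorem 2.6.** *For each datum and each inner band there is a function $R_i^*$ such that $R_i\le R_i^*$ for all $\omega$ with this datum, and*
$$\int R_i^*\,dz\le(1-\delta/2)D_i+O(|S|+X/\tau)+o(X).$$

*Proof.* Let $s_p,s_q$ be the distances from a point $z$ of the band to the two paths, and let $s=\min(s_p,s_q)$. Then $|I_p\cap I_q|\ge2s$. If the windows meeting $I_p$ have length at most $\ell$, then
$$d_p\le|I_p\setminus I_q|+4\ell,\tag{6}$$
and similarly for $d_q$. We distinguish three cases.

*Case 1: $|I_p\cap I_q|>H$.* Here $R_i\le e^{c\tau}W\le2l^{-2}e^{-cs/2}$. The datum determines $s$ to within $\tau+1$. So this case is covered by a majorant with integral $O(Xl^{-2}/c)=O(X/\tau)$.

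*Case 2: $|I_p\cap I_q|\le H$ and $t(z)\notin K(2)$.* We claim that $R_i(z)=0$. Within $2H$ of $t(z)$ both paths satisfy $|w|\le\kappa$. Hence on this interval each of their functions $u$ varies by at most
$$\varepsilon=(4+4cH)\kappa\le1/(40c).$$
Since $x=(u+t)/2$ and $y=(u-t)/2$, both $\min(g_p,2H)$ and $\min(h_p,2H)$ are within $\varepsilon$ of $\min(2s_p,2H)$. The same is true for $q$.

By symmetry assume $s_p\le s_q$; then $2s_p\le H/2+\varepsilon$. If $s_q\ge s_p+\tau+\varepsilon$, then $I_q$ extends beyond $I_p$ by at least $2\tau$ at both ends, and $d_p=0$. Otherwise, corresponding endpoints of the two intervals differ by at most $2\tau+4\varepsilon$. Then (6) gives $d_p,d_q\le8\tau+8\varepsilon\le1.2/c$, so that $e^{-cd_p/2}$ and $e^{-cd_q/2}$ both exceed $1/2$. This proves the claim.

*Case 3: $|I_p\cap I_q|\le H$ and $t(z)\in K(2)$.* All windows within $2H$ of $t(z)$ are short, so $e^{-cd_0/2}\le e^cW$. If $|I_p|\le2H$, then (6) gives $e^{-c(d_0+d_p)/2}\ge e^{-2c}\alpha_p\beta_p$. If $|I_p|>2H$, then $\alpha_p\beta_p\le e^{-cH/2}W\le cW$. The same applies to $q$, and therefore
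$$R_i\le\rho+O(c)W\le\rho+O(c)e^{-cs}.$$
The last term has integral $O(1)$ over each diagonal.

It remains to estimate $\rho$ uniformly in $\omega$. On a fixed diagonal and a fixed side of a path, $\alpha$ and $\beta$ are nonincreasing functions of the distance $s$ from the path, bounded by $e^{-cs/2}$. Replacing $\alpha$ by $(\alpha-e^{-cH/2})_+$ changes it by at most $\min(e^{-cH/2},e^{-cs/2})$, which has integral $O(1)$; likewise for $\beta$. The truncated functions depend only on the part of the path within time $H$ of the diagonal. If this part is displaced by at most $2$, then, away from the $2$-neighborhood of the path, each of them stays between its own translates by $\pm2$. By monotonicity, the largest possible change has integral $O(1)$.

The functions $\rho$ and $\sigma$ are Lipschitz in the $\alpha$'s and $\beta$'s, so they have the same stability property. On short windows the datum determines the paths to within $2$. Thus Case 3 is covered by a majorant whose integral is at most $\int_{t(z)\in K(2)}\rho+O(|S|)$, where $\rho$ refers to the fixed representative of the datum. By Lemma 2.3,
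$$\int_{t(z)\in K(2)}\rho\le(1-\delta)\int_{t(z)\in K(3)}(\sigma_p+\sigma_q).$$

Take a function $0\le\chi\le1$ equal to $1$ on $K(4)$ and to $0$ outside $K(5)$, with $|\dot\chi|\le1/H$. Let $\tilde p$ be a path obtained from $p$ by replacing $\dot u$ with $\chi\dot u$. The function $v=w_{\tilde p}-\chi w_p$ solves $\dot v=-cv/2-\dot\chi w_p$ and vanishes near $-\infty$. Young's inequality gives
$$\|w_{\tilde p}\|_{L^2(\mathbb R)}\le\Big(1+\frac2{cH}\Big)\|w_p\|_{L^2(K(5))}.$$
Within $H$ of any time in $K(3)$, the path $\tilde p$ is a diagonal translate of $p$. So the integrals of $\sigma_p$ and $\sigma_{\tilde p}$ over such a diagonal differ by $O(1)$. Apply Lemma 2.4 to $\tilde p$, and treat $q$ in the same way:
$$\int_{t(z)\in K(3)}(\sigma_p+\sigma_q)\le\Big(1+\frac2{cH}\Big)^2D_i+O(|S|)+o(X).$$
Since $cH=8\log l$ is large, the theorem follows. ∎

Given a datum, let $\Psi_i^*(\omega_i)$ be the supremum of $\Psi_i$ over all $\omega$ with this datum and all splittings with $i$th strand $\omega_i$. It is zero if there are none. We discard once and for all the null set of those $\omega$ for which a coordinate, or the difference of an abscissa and an ordinate, is an integer.

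**Theorem 2.7.** *For each datum,*
$$\sum_{i=1}^{r-1}\log\int\Psi_i^*\,d\omega_i\le2XM-\sum_{i=2}^{r-1}D_i+O\Big(|S|+\frac{X\log k}\tau\Big)+o(X).$$

*Proof.* We use the classical encoding of permutations by weighted paths (cf. [FZ, Bi]). Fix a lattice path with right and down steps from the northwest to the southeast corner of a permutation matrix. The *state* $(A,B)$ of a lattice vertex records the numbers of entries to its northeast and to its southwest.

A right step crosses a column. Either its entry lies in one of the $A$ rows crossed earlier and still unmatched, and $A$ drops by one, or the column stays unmatched, and $B$ grows by one. Down steps are symmetric. As the first and last states are $(0,0)$, each multiplicity can be shared equally between an increase and the matching decrease. Define
$$\mathbf a\,e_n=\sqrt n\,e_{n-1},\qquad\mathbf n\,e_n=ne_n,\qquad U=\mathbf a\otimes1+1\otimes\mathbf a^*.$$
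Then the number of permutations with a given sequence of states is the product of the corresponding entries of $U$ for right steps and of $U^*$ for down steps.

Consider a strand $\omega_i$. The path $p_i$ passes the row and the column of a point $z$ at the endpoints of $I_{p_i}(z)$, or at time $t(z)$ if $z$ lies on it. None of these times is an integer. Columns are passed from left to right at distinct times, and rows from top to bottom. Thus every other time $t$ determines a lattice vertex $v(t)$ in the matrix of the pattern of $\omega_i$. Its state counts the points of $\omega_i$ greater than $p_i(t)$ and smaller than $p_i(t)$.

Suppose that $m$ columns and $n$ rows are passed during a window $\Delta$. Their coordinates lie in two intervals prescribed by the datum. The lengths $\xi,\eta>0$ of these intervals satisfy $\xi+\eta=|\Delta|+2/k$. Hence these coordinates contribute a volume of at most $\xi^m\eta^n/(m!\,n!)$.

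We will choose a lattice path across each such $m\times n$ rectangle. Summation over $m$ and $n$ then bounds $\int\Psi_i^*$ by an entry of a product of nonnegative matrices, one for each window. We estimate their norms in $\ell^2$.

*Long windows.* Put $a=A_i(\Delta)$ and $b=B_i(\Delta)$, except that we take $b=l_1-1$ if $i=1$ and $a=l_r-1$ if $i=r-1$. Each vertex of the rectangle lies on a vertical line through some $v(t)$ with $t\in\Delta$. So its state satisfies $A\le a$ or $B\le b$. At the first and last vertices both inequalities hold.

Cross the rectangle by stepping right when $A-B\ge a-b$ and down otherwise, unless the boundary forces the other step. A right step lowers $A-B$ by one and a down step raises it by one. So the route depends only on $a,b,m,n$ and the initial value of $A-B$.

A visited vertex with $A-B>a-b$ lies on the top or right side, where $A\le a$. A visited vertex with $A-B<a-b-1$ lies on the left or bottom side, where $B\le b$. Together with the alternative above, this shows that all visited states belong to
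$$\Omega=\{A\le a,\ B\le b\}\cup\{(a,b+1)\}.$$

Restrict $U$ to $\Omega$. Between two consecutive values of $A-B$ its graph is a weighted path, whose weights are dominated by consecutive terms of
$$\sqrt{b+1},\ \sqrt a,\ \sqrt b,\ \sqrt{a-1},\dots.$$
By Lemma 2.8 the restriction has norm at most $\mu(b+1,a+1)$. For fixed $a,b,m,n$, different initial values of $A-B$ lead to different final values. Hence the matrix of the crossing has norm at most $\mu(b+1,a+1)^{m+n}$. Summation over $m,n$ gives
$$\exp\big((\tau+2/k)\,\mu(b+1,a+1)\big).\tag{7}$$

Suppose that block $i+1$ is inner, and put $c=c_{i+1}$, $y=\sqrt{a+1}-1/c$. Then $\varphi_c(a)=-y-cy^2/2+c/2$ and $\sqrt{a_{i+1}}=1/c+O(c)$. Inequality (9) below yields
$$\mu(b+1,a+1)+\varphi_c(a)\le\mu(b+1,a_{i+1})-cy^2/2+O(c+c|y|).$$
If block $i$ is inner, then $b+1$ is replaced by $b_i$ in the same way. For end blocks no replacement and no summation are needed.

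We have $c\tau\le1$, $\frac2k\sqrt{a+1}\le2+2c|y|$, and $\sum_ae^{-cy^2/4}=O(k)$. Multiplying (7) by the weight of the window and summing over $a,b$, we find that the matrix of a long window has norm at most
$$O(k^2)\,e^{\tau\mu(b_i,a_{i+1})}.$$

*Short windows.* Make all right steps first, and bound $A_i(\Delta)$, $B_i(\Delta)$ from below by the final state. Summation over $m,n$ gives $e^{\eta U^*}e^{\xi U}$. Since $e^{\eta\mathbf a}e^{\xi\mathbf a^*}=e^{\xi\eta}e^{\xi\mathbf a^*}e^{\eta\mathbf a}$, the matrix of the window is $e^{\xi\eta}=O(1)$ times a tensor product of two matrices. The first is
$$e^{1/(2c)}G,\qquad G=\theta^{\mathbf n}e^{\eta\mathbf a^*}e^{\xi\mathbf a},\qquad\theta=e^{-c/2},$$
with $c=c_{i+1}$. The second has the same form, with $c=c_i$ and with $\xi,\eta$ exchanged.

For $\zeta\ge0$ let $\psi_\zeta=\sum_n\zeta^ne_n/\sqrt{n!}$. Then $\|\psi_\zeta\|=e^{\zeta^2/2}$, and
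$$G\psi_\zeta=e^{\xi\zeta}\psi_{\theta(\zeta+\eta)},\qquad G^*\psi_\zeta=e^{\eta\theta\zeta}\psi_{\theta\zeta+\xi}.$$
Both maps of the parameter preserve $[0,2/(1-\theta)]$, because $\xi,\eta\le2$.

Let $\Pi$ be the product of the matrices $G$ over a maximal run of short windows. The map of this interval induced by $\Pi^*\Pi$ has a fixed point $\zeta_0$, which is positive. So $\psi_{\zeta_0}$ is a positive eigenvector of $\Pi^*\Pi$, and the Schur test gives $\|\Pi\|=\|\Pi\psi_{\zeta_0}\|/\|\psi_{\zeta_0}\|$.

Follow this vector along the run. Its parameter $\zeta$ is always $O(1/c)$. Each factor $G$ increases the logarithm of its norm by
$$\xi\zeta+\frac{\theta^2(\zeta+\eta)^2-\zeta^2}2=\frac1{2c}-\frac c2\Big(\zeta-\frac1c\Big)^2+O(1).$$
By (4), the function $Y=1/c+w_{p_i}$ satisfies $Y(t+1)=\theta(Y(t)+\eta)+O(c)$, while $\zeta$ obeys this recurrence exactly. For an inner band it follows that $\zeta-1/c=w_{p_i}+O(1)$ once time $H$ has elapsed from the start of the run. This covers all of $K(5)\cap[-X+H,X]$. For the second tensor factor the same holds with $-w_{p_i}$.

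Finally, $1/c_i+1/c_{i+1}\le\mu(b_i,a_{i+1})+7$ by Lemma 2.8. Thus the short windows of all strands contribute at most
$$M|S|+O(|S|)-\sum_iD_i+o(X)$$
to the sum of logarithms. Adding the contribution of the long windows proves the theorem. ∎

We can now prove the Main Theorem. By Lemma 2.5 and (2), the avoiders with a given datum have measure at most $\prod_i\int\Psi_i^*\cdot\prod_i\exp\int R_i^*$. By Theorems 2.6 and 2.7, the logarithm of this product is at most
$$2XM-\frac\delta2\sum_iD_i+O\Big(|S|+\frac{X\log k}\tau\Big)+o(X).$$
There are $e^{O(X/\tau)}$ choices of the marks. Given the marks, each rounded increment of a path has at most $k\tau+1$ values. So there are $\exp O((|S|+X/\tau)\log k)$ data with these marks. By (5), for large $k$ the term $\frac\delta2\sum D_i$ absorbs all terms involving $|S|$. Hence (1) gives
$$\sqrt\gamma\le M+O\Big(\frac{\log k}{\sqrt\lambda}\Big).\tag{8}$$
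Bounded values of $k$ are covered by enlarging the constant.

In general, cut the sequence of blocks at each inner block of size $1$, as in Lemma 2.1. The quantity $M$ is additive under these cuts. Pieces with two blocks satisfy $\sqrt\gamma=M$ by definition, and (8) applies to the other pieces with the original $k$. This proves (i) and (iii).

For (ii), note that an avoider of $P$ also avoids $P_{l_1,1,l_2,1,\dots,1,l_r}$. Since $\gamma(l,1)=\gamma(1,l)=l$, Lemma 2.1 gives
$$\sqrt\gamma\le\sqrt{l_1}+\sqrt{l_r}+\sum_{1<i<r}\sqrt{\gamma(1,l_i,1)}.$$
Part (iii) with $r=3$ gives $\sqrt{\gamma(1,s,1)}\le\sqrt{2s}+Cs^{-1/6}$ for large $s$, and hence for all $s$ with a larger absolute constant. On the other hand, $a_i,b_i\ge l_i/2$, so Lemma 2.8 gives
$$M\ge\sqrt{l_1}+\sqrt{l_r}+\sum_{1<i<r}\sqrt{2l_i}-16\sum_il_i^{-1/6}.$$
This proves (ii). ∎

We still owe the following facts about Laguerre zeros. The first is standard. The estimates are needed uniformly in both parameters, so we include a proof.

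**Lemma 2.8.** *The number $\mu(a,b)$ is the norm of the symmetric tridiagonal matrix $J(a,b)$ with zero diagonal and off-diagonal entries*
$$\sqrt a,\ \sqrt{b-1},\ \sqrt{a-1},\ \sqrt{b-2},\dots,$$
*where roots of negative numbers are read as $0$. Furthermore,*
$$0\le\sqrt a+\sqrt b-\mu(a,b)\le7\min(a,b)^{-1/6},$$
*and there is an absolute constant $C$ such that for all positive integers $a,a',b$,*
$$\mu(a,b)\le\mu(a',b)+\sqrt a-\sqrt{a'}+C\,\frac{|\sqrt a-\sqrt{a'}|}{\sqrt{a'}}.\tag{9}$$

*Proof.* By the explicit formula for Laguerre polynomials, $\mu(a,b)$ is the largest root of
$$N_{a,b}(x)=\sum_j(-1)^jj!\binom aj\binom bjx^{a+b-2j}.$$
These polynomials satisfy $N_{a,b}=xN_{b-1,a}-aN_{a-1,b-1}$. This is the recurrence for the characteristic polynomial of the part of $J(a,b)$ preceding the first zero entry, so the two agree up to a power of $x$. The remaining blocks have size at most two and no larger norm. This proves the first claim.

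Put $E(a,b)=\sqrt a+\sqrt b-\mu(a,b)$. The row sums show that $E\ge0$. For the upper bound assume by symmetry that $a\ge b$, and let $n=\lceil b^{1/3}\rceil$. The test vector $x_{2j}=x_{2j+1}=\sin\frac{\pi(j+1)}{n+1}$, $0\le j<n$, gives
$$\mu(a,b)\ge\sqrt{a-n+1}+\sqrt{b-n+1}\,\cos\frac\pi{n+1}\ge\sqrt a+\sqrt b-7b^{-1/6}.$$

Since $E$ is bounded, (9) follows once we show that $|E(a+1,b)-E(a,b)|=O(1/a)$ uniformly in $b$. We may assume that $a$ is large. Let $(x_0,x_1,\dots)$ be a nonnegative unit eigenvector of $J(a,b)$ for $\mu(a,b)$, and put $\nu_j=2x_{2j}x_{2j+1}$ for $0\le j<a$. Then $\sum\nu_j\le1$ and $\sum\nu_j\sqrt{a-j}\ge\sqrt a-7$. Consequently,
$$\sum\nu_j\ge1-7/\sqrt a,\qquad\sum j\nu_j\le14\sqrt a.$$
Testing $J(a+1,b)$ on this vector gives
$$\mu(a+1,b)-\mu(a,b)\ge\sqrt{a+1}-\sqrt a-O(1/a).$$

The rows of $J(a,b)$ with index at least $a/2$ have sums smaller than $\mu(a,b)$. Downward induction in the eigenvalue equation shows that $x_n$ is nonincreasing in this range. So $\nu_j$ is nonincreasing for $j\ge a/4$, and therefore $\nu_j=O(a^{-3/2})$ for $j\ge a/2$. Testing $J(a-1,b)$ now gives
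$$\mu(a,b)-\mu(a-1,b)\le\sum_j\nu_j\big(\sqrt{a-j}-\sqrt{a-j-1}\big).$$
The terms with $j\ge a/2$ add up to $O(1/a)$. The others add up to at most $\sqrt a-\sqrt{a-1}+O(a^{-3/2})\sum j\nu_j$, and the last term is again $O(1/a)$. ∎

## 3. Concluding remarks

First, the encoding used in Theorem 2.7 gives the three-block generating function asked for in [MV] whenever the middle block has size one. The case $m=1$ below is, up to symmetry, the class of [BDPP].

**Proposition 3.1.** *Let $l\ge m$ and $d=l-m$. Put $\epsilon_{2j-1}=\min(j,m)$ and $\epsilon_{2j}=d+\min(j,m)$. For the subgroup $P_{l,1,m}$,*
$$\sum_{n\ge0}f(n)x^n=\sum_{n<d}n!\,x^n+\cfrac{d!\,x^d}{1-dx-\cfrac{\epsilon_1x}{1-\cfrac{\epsilon_2x}{1-\cdots}}}.$$
*The fraction is eventually periodic, so this series is algebraic of degree at most two.*

*Proof.* For $n\ge d$ use the lattice path that separates the cells $(i,j)$ with $i+j>n+d$ from the others. For an entry $(i,\pi_i)$, the number of entries to its southwest exceeds the number to its northeast by $i+\pi_i-n-1$. Hence $\pi$ avoids $P_{l,1,m}$ exactly when each entry above the path has fewer than $m$ entries to its northeast, and each entry below it has fewer than $l$ entries to its southwest. This replaces the multiplicities $A$ and $B$ in the encoding by $\min(A,m)$ and $\min(B,l)$.

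The first and last $d$ steps together contribute $d!$. The other $2(n-d)$ steps form a closed walk from $(0,d)$ on the chain of states $(0,d-1),(0,d),(1,d),(1,d+1),\dots$. Crossing its successive edges there and back has weights $d,\epsilon_1,\epsilon_2,\dots$. Decomposition at first returns [Fl] gives the fraction. ∎

Second, the Main Theorem does not give the exact growth rate when some inner block has size greater than one. We do not know the true order of $\gamma-M^2$ in Corollary 1.2. The logarithm in our bound comes from recording the positions of the paths, and the numbers $A_i(\Delta)$ and $B_i(\Delta)$, once in every window. It would be interesting to decide whether $\gamma(1,s,1)-2s$ is bounded.

Finally, it is proved in [MV] that a maximal parabolic subgroup and its cosets by powers of the long cycle have equally many avoiders. For $r\ge3$ one may ask for the analogue of Corollary 1.1 for the cosets obtained by permuting the blocks. Lemma 2.2 depends on the monotone arrangement of the blocks, so already the arrangement $132$ requires another argument.
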